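# The four-way Szegő theorem for every exponent, and the converse Totik–Widom problem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpan and Zinchenko proved a four-way Szegő theorem for $L^p$ extremal polynomials, for $2\le p\le\infty$, on real sets made of a regular part and isolated points. We prove it for all $0<p\le\infty$ and all non-polar compact subsets of $\mathbb R$. For $p\ge2$ we obtain sharp lower bounds for the geometric mean of the Widom factors, on the line and in the plane. In particular, a regular planar compact set with bounded Chebyshev Widom factors is a Parreau–Widom set.

## 1. Introduction

Let $K\subset\mathbb C$ be compact and non-polar, with equilibrium measure $\mu_K$. Put
$$g(z)=\int\log|z-x|\,d\mu_K(x)-\log\operatorname{cap}K,\qquad E=\operatorname{supp}\mu_K,$$
so that $\mu_E=\mu_K$. Let $\Omega$ be the component of $\overline{\mathbb C}\setminus E$ containing $\infty$. The set $E$ is *regular* if $g=0$ on $E$. Define
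$$\mathrm{PW}=\sum_{c\in\Omega,\ \nabla g(c)=0}g(c),\qquad \mathrm{BC}=\sum_{x\in K\cap\Omega}g(x),$$
counting critical points with multiplicity. Parreau–Widom sets are regular by definition, so we put $\mathrm{PW}=\infty$ if $E$ is not regular.

For $0<p<\infty$, let $\mu=w\mu_K+\mu_s$, with $\mu_s\perp\mu_K$, be a finite positive measure with support $K$. Put
$$W_{p,n}=\frac{\inf\|T\|_{L^p(\mu)}}{(\operatorname{cap}K)^n},\qquad S_p=\exp\Big(\frac1p\int\log w\,d\mu_K\Big),$$
where $T$ ranges over monic polynomials of degree $n$. For $p=\infty$, let $w\ge0$ be a bounded Borel function with $\{w>0\}$ dense in $K$. In that case use the norm $\sup_K|wT|$ and put $S_\infty=\exp\int\log w\,d\mu_K$. Finally, let
$$\mathcal G_p=\liminf_{N\to\infty}(W_{p,1}\cdots W_{p,N})^{1/N}\ \le\ \overline W_p=\limsup_{n\to\infty}W_{p,n}.$$

### Previously known results

Suppose that $K\subset\mathbb R$, that $E$ is regular, and that $K\setminus E$ consists of isolated points. Building on [Ch, CSZ, DZ], Alpan and Zinchenko [AZ, Corollary 3.6] proved that **for $2\le p\le\infty$** any three of
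$$(P)\ \ \mathrm{PW}<\infty,\qquad (B)\ \ \mathrm{BC}<\infty,\qquad (S)\ \ S_p>0,\qquad (W_p)\ \ 0<\overline W_p<\infty$$
imply the fourth. Here $w$ is assumed upper semicontinuous if $p=\infty$. In the same setting, and for all $0<p\le\infty$, they proved [AZ, Theorem 2.5] that $(P)$ and $(B)$ give
$$\overline W_p\le 2S_p\,e^{\mathrm{BC}+\mathrm{PW}}.\tag{1}$$
Under $(S)$, their lower bounds are $\liminf W_{p,n}\ge S_pe^{\mathrm{BC}}$ and, for $p\ge2$ only [AZ, Theorem 3.5],
$$\overline W_p\ge \tfrac2{\sqrt\pi}\,S_p\,e^{\mathrm{PW}/2}.\tag{2}$$
For $w=1$ and real $K$ with $E$ regular, Dukes and Zinchenko [DZ] proved $\liminf W_{\infty,n}\ge2e^{\mathrm{BC}}$.

The *converse Totik–Widom problem* asks whether a regular planar compact set with bounded unweighted Chebyshev Widom factors must be Parreau–Widom. This was known under a rational independence ("canonical generator") hypothesis [CSYZ, Theorem 1.4]; see [A] for $p=2$. Bayraktar [B] records the general problem as open. He proves the predicted unboundedness for hyperbolic polynomial Julia sets of dimension less than one.

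### New results

**Theorem A.** Let $K\subset\mathbb R$ be any non-polar compact set and let $0<p\le\infty$. If $p=\infty$, assume that $w$ is upper semicontinuous. Then any three of $(P),(B),(S),(W_p)$ imply the fourth.

Let $b_p=2\|\cos\|_{L^p(dx/2\pi)}$, so that $b_2=\sqrt2$ and $b_\infty=2$.

**Theorem B.** Let $K$ be a non-polar compact set and assume $S_p>0$.

1. If $K\subset\mathbb R$ and $0<p\le2$, then $\mathcal G_p\ge S_p\exp(\mathrm{BC}+c_0p^2\,\mathrm{PW}-1)$, where $c_0>0$ is absolute.
2. If $K\subset\mathbb C$ and $2\le p\le\infty$, then $\mathcal G_p\ge S_p\exp(\mathrm{BC}+\frac12\mathrm{PW})$.
3. If $K\subset\mathbb R$ and $2\le p\le\infty$, then $\mathcal G_p\ge b_pS_p\exp(\mathrm{BC}+\frac12\mathrm{PW})$.

**Corollary C.** If a non-polar compact set $K\subset\mathbb C$ has bounded unweighted Chebyshev Widom factors, then $E$ is regular and $\mathrm{PW}+\mathrm{BC}<\infty$. In particular, every disconnected polynomial Julia set has unbounded Widom factors.

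Corollary C is immediate from B(2), since disconnected Julia sets have $\mathrm{PW}=\infty$ (see [B, §1]).

*Proof of Theorem A from Theorem B.* By Theorem B, $(S)$ and $(W_p)$ imply both $(P)$ and $(B)$. If $(P)$ and $(B)$ hold, then $E$ is regular and $K\setminus E$ has no accumulation point outside $E$. So (1) applies, and together with Theorem B it gives $(S)\Leftrightarrow(W_p)$. ∎

**Sharpness.** Equality occurs in B(2) and B(3), with $w=1$, for each $p\ge2$ and each value of $\mathrm{PW}\in(0,\infty)$. Take $K=\{|z^2-a^2|=1\}$ with $a>1$, or $K=[-b,-a]\cup[a,b]$, respectively. In both cases $\mathrm{PW}=g(0)$. The trial polynomials $q(z^2)$ and $zq(z^2)$ reduce the problem to a smooth positive weight on a circle or an interval. The classical Szegő–Bernstein asymptotics then give
$$W_{p,2n}\le\beta,\qquad \limsup W_{p,2n+1}\le\beta e^{g(0)},$$
with $\beta=1$ and $\beta=b_p$ respectively. Thus B(3) replaces $2/\sqrt\pi$ in (2) by the optimal constant and adds the factor $e^{\mathrm{BC}}$.

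We do not claim that the factor $p^2$ in B(1) is optimal, and we do not prove B(1) for planar sets.

**Method.** Bounding a product of Widom factors by a determinant is the idea of [AZ]. In Section 3 we apply it to equally spaced points on level curves of $g$, in the spirit of Pommerenke's work on Fekete points. For $p<2$ Hadamard's inequality loses a power of $N$. We instead count the components of $\{g<s\}$. Those of small equilibrium mass are counted by winding numbers (Section 4), and the others by Brownian motion (Section 5).

Throughout, $C$ and $c_1,c_2,\dots$ denote positive absolute constants.

## 2. Reductions

**Lemma 1.** It suffices to prove Theorem B for $p<\infty$ and $\mu=w\mu_E$, in which case $\mathrm{BC}=0$.

*Proof.* This adapts [AZ, §2] to general sets. Scale so that $\operatorname{cap}K=1$, and first let $p<\infty$. Projecting zeros onto the convex hull of $K$ shows that there is a monic extremal polynomial $T_n$ with all its zeros in that hull.

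We claim that for each $x\in K\cap\Omega$, the distance from $x$ to the zeros of $T_n$ tends to $0$. Otherwise, along a subsequence, a fixed disc about $x$ is zero-free and the normalized zero counting measures converge to some $\nu$. Put $L(z)=\int\log|z-y|\,d\nu(y)$.

The function $\sum n^{-2}|T_n|^p/W_{p,n}^p$ is $\mu$-integrable. Also $w>0$ $\mu_E$-a.e., and $\limsup W_{p,n}^{1/n}\le1$ by the Fekete–Szegő theorem. Hence $\limsup\frac1n\log|T_n|\le0$ $\mu_E$-a.e. The lower envelope theorem [ST, I.6.9] gives $L\le g$ $\mu_E$-a.e., and the principle of domination [ST, II.3.2] gives $L\le g$ everywhere.

The function $L-g$ is subharmonic in $\Omega$ and vanishes at $\infty$, so $L=g$ in $\Omega$. Thus, along the subsequence, $\frac1n\log|T_n|\to g>0$ uniformly near $x\in\operatorname{supp}\mu$. This contradicts $\limsup W_{p,n}^{1/n}\le1$ and proves the claim.

Take distinct $x_1,\dots,x_k\in K\cap\Omega$ and put $q=\prod(z-x_j)$. Dividing out $k$ zeros of $T_n$ that converge to these points gives
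$$W_{p,n}(\mu)\ge(1-o(1))\,W_{p,n-k}(|q|^pw\mu_E).$$
The new weight has Szegő factor $S_p\exp\sum g(x_j)$. Apply the special case and take the supremum over finite sets.

For $p=\infty$, choose $(x_j)_{j\ge1}$ dense in $\{w>0\}$ and put $\mu_r=w^r\mu_E+\sum2^{-j}w(x_j)^r\delta_{x_j}$. This measure has support $K$ and Szegő factor $S_r=S_\infty$. Moreover $W_{r,n}(\mu_r)\le2^{1/r}W_{\infty,n}$. Let $r\to\infty$. ∎

From now on $p<\infty$, $\mu=w\mu_E$ and $S_p>0$. The *normalized extremal polynomials* are $P_n=T_n/\|T_n\|_{L^p(\mu)}$. They are real if $E\subset\mathbb R$.

Suppose $E$ is regular. For $t>0$ put $\Gamma_t=\{g=t\}$ and let $d\omega_t=|\nabla g|\,|dz|/2\pi$ on $\Gamma_t$. This is the harmonic measure of $\{g>t\}$ at $\infty$. Only finitely many critical points satisfy $g(c)>t$. If $t$ is not a critical value, $\Gamma_t$ is a finite disjoint union of analytic Jordan curves.

We use the coarea formula $|\nabla g|^2dA=2\pi\,d\omega_t\,dt$ and, for $V$ subharmonic in $\Omega$, the Green–Jensen formula
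$$\int V\,d\omega_t=V(\infty)+\frac1{2\pi}\int(g-t)^+\,\Delta V.\tag{3}$$

## 3. Theorem B(2) and B(3) for regular $E$

In this section $\operatorname{cap}E=1$. Fix a noncritical value $t>0$ and put $\mathrm{PW}_t=\sum_c(g(c)-t)^+$. Error terms may depend on $E$, $t$, $p$ and $w$. Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$.

**Lemma 2.** For large $N$ there are random points $z_1,\dots,z_N\in\Gamma_t$ such that $\mathbb E\sum\delta_{z_j}$ has density $N+O(1)$ with respect to $\omega_t$, and
$$\mathbb E\sum_{i\ne j}\log|z_i-z_j|=N(N-1)t+N\log N+N\,\mathrm{PW}_t+O(1).$$

*Proof.* Let $\gamma_k$ be the components of $\Gamma_t$ and put $a_k=\omega_t(\gamma_k)$. Choose integers $N_k=Na_k+O(1)$ with sum $N$. Parametrize $\gamma_k$ by $\psi_k:\mathbb T\to\gamma_k$ with $|\psi_k'|=a_k/|\nabla g(\psi_k)|$. Then $\psi_k$ carries $m$ to $a_k^{-1}\omega_t|_{\gamma_k}$. On $\gamma_k$ take the images of the $N_k$-th roots of unity, rotated by a uniform angle chosen independently for each $k$. The first assertion follows.

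Put $I_{kl}=\iint\log|\psi_k(\zeta)-\psi_l(\zeta')|\,dm\,dm$. Pairs in $\gamma_k\times\gamma_l$ with $k\ne l$ contribute $N_kN_lI_{kl}$.

The function $\log|\psi_k(\zeta)-\psi_k(\zeta')|-\log|\zeta-\zeta'|$ is smooth on $\mathbb T^2$. It has integral $I_{kk}$, it equals $\log|\psi_k'|$ on the diagonal, and its Riemann sums have error $O(N^{-2})$. So pairs in $\gamma_k\times\gamma_k$ contribute
$$N_k\log N_k+N_k^2I_{kk}-N_k\int\log|\psi_k'|\,dm+O(1).$$

The potential of $\omega_t$ equals $t$ on $\Gamma_t$, so $\sum_la_lI_{kl}=t$ for every $k$. Since $\sum(N_k-Na_k)=0$, this gives $\sum N_kN_lI_{kl}=N^2t+O(1)$. The total is therefore
$$N^2t+N\log N+N\int\log|\nabla g|\,d\omega_t+O(1).$$
Finally, apply (3) to $\log|\nabla g|+g$. This function vanishes at $\infty$ and has Laplacian $2\pi\sum\delta_c$. We get $\int\log|\nabla g|\,d\omega_t=\mathrm{PW}_t-t$. ∎

Let $h$ be the harmonic extension of $\frac1p\log w$ to $\Omega$, so that $\int h\,d\omega_t=\log S_p$. For the normalized extremal polynomials put
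$$I_n=\int|P_n|^2e^{2h-2nt}\,d\omega_t.$$
The leading coefficient of $P_n$ is $1/W_{p,n}$. Hadamard's inequality for the matrix $[P_n(z_j)e^{h(z_j)-nt}]$, $0\le n<N$, therefore reads
$$\sum_{i\ne j}\log|z_i-z_j|+2\sum_jh(z_j)-N(N-1)t-2\sum_{n<N}\log W_{p,n}\le\sum_{n<N}\log\sum_j|P_n(z_j)|^2e^{2h(z_j)-2nt}.$$
Take expectations, using Lemma 2 and the concavity of the logarithm:
$$\frac2N\sum_{n<N}\log W_{p,n}\ge2\log S_p+\mathrm{PW}_t-\frac1N\sum_{n<N}\log I_n-O(1/N).$$
Let $N\to\infty$ and then $t\downarrow0$. For regular $E$, B(2) and B(3) now follow from the next lemma.

**Lemma 3.** Let $2\le p<\infty$. Then $I_n\le1$. If $E\subset\mathbb R$, then $\limsup I_n\le b_p^{-2}$.

*Proof.* We use character-automorphic functions, as in Widom's theory [W]. Let $\mathbf z:\mathbb D\to\Omega$ be the universal covering map with $\mathbf z(0)=\infty$. Its boundary values carry $m$ to $\mu_E$. There are an inner function $B$ with $B(0)=0$ and an outer function $O$ such that $|B|=e^{-g\circ\mathbf z}$ and $|O|=e^{h\circ\mathbf z}$. Then $F_n=(P_n\circ\mathbf z)B^nO$ has norm one in $H^p$.

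If $F\in H^p$ and $|F|$ descends to $\Omega$, then so does the least harmonic majorant of $|F|^2$. Hence
$$\int|F|^2d\omega_t\le\|F\|_2^2\le\|F\|_p^2.$$
Taking $F=F_n$ gives $I_n\le1$.

Now let $E\subset\mathbb R$. Suppose that along a subsequence $F_n\to F$ weakly in $H^p$, hence locally uniformly. Then $I_n\to\int|F|^2d\omega_t$, so it suffices to prove $\|F\|_p\le1/b_p$.

Let $k\in L^{p'}(m)$, where $1/p+1/p'=1$. On $\mathbb T$ write $kO=|kO|e^{i\alpha}$ and $e^{i\phi_n}=B^ne^{i\alpha}$. The function $r_n=(P_n\circ\mathbf z)|O|$ is real and $\|r_n\|_p=1$. For $j\ge1$,
$$\int r_n|k|e^{ij\phi_n}\,dm=\int F_nB^{(j-1)n}\,k\,e^{i(j-1)\alpha}\,dm.$$
For $j=1$ this tends to $\int Fk\,dm$. For $j\ge2$ it tends to $0$, because $F_nB^{(j-1)n}$ is bounded in $H^p$ and tends to zero locally uniformly.

So for every real trigonometric polynomial $T(x)=\cos x+\sum_{j\ge2}a_j\cos jx$,
$$\operatorname{Re}\int Fk\,dm=\lim\int r_n|k|\,T(\phi_n)\,dm\le\lim\|k\,T(\phi_n)\|_{p'}=\|k\|_{p'}\|T\|_{p'}.$$
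The last equality holds because $B^{jn}\to0$ weak-$*$ for each $j\ne0$. Such polynomials $T$ uniformly approximate $|\cos x|^{p-2}\cos x/(2\|\cos\|_p^p)$, whose $L^{p'}$ norm is $1/b_p$. ∎

## 4. Components of small mass, and irregular sets

Let $0<p\le2$ and $N\ge4$. Write $\langle a_n\rangle=\frac1N\sum_{n=0}^{N-1}a_n$. For any polynomials $P_0,\dots,P_{N-1}$ with $\deg P_n=n$, put
$$u_n=\log|P_n|-ng,\qquad U=\log\langle e^{pu_n}\rangle,\qquad \mathcal D=\int\log\langle|P_n|^p\rangle\,d\mu_E-p\langle u_n(\infty)\rangle.$$
The functions $u_n$ and $U$ are subharmonic in $\Omega$. If $E$ is regular, then $U$ is continuous on $\overline\Omega$, because $P_0$ is a nonzero constant.

For the normalized extremal polynomials, $u_n(\infty)=-\log W_{p,n}$, and Jensen's inequality gives $\int\log(w\langle|P_n|^p\rangle)\,d\mu_E\le0$. For that choice, therefore,
$$\liminf_{N\to\infty}\mathcal D\le p\log(\mathcal G_p/S_p).\tag{4}$$

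Put $\eta=2^{-16}$. Call a set $G$ *small at level $s$* if it is a union of components of $\{g<s\}$ and
$$2/N\le\mu_E(G)\le\min(1/2,\ \eta ps).$$
Let $\mathcal N(s)$ be the largest number of pairwise disjoint such sets.

**Proposition 4.** If $E\subset\mathbb C$ is regular, then $\int_0^\infty\mathcal N(s)\,ds\le C\mathcal D/p$.

*Proof.* **Step 1: two quantities controlled by $\mathcal D$.** Extend $u_n$ to $n\in\mathbb Z$ with period $N$. For $\tau>0$ put
$$V_n(z,\tau)=\log\Big[(1-e^{-\tau})\sum_{j\ge0}e^{-\tau j+pu_{n-j}(z)}\Big].$$
Let $\rho_n(j)$ be the probability vector proportional to the summands, and define
$$J_n=\sum_jj\rho_n(j),\qquad \sigma_n^2=\sum_j\rho_n(j)\Big|\nabla u_{n-j}-\sum_i\rho_n(i)\nabla u_{n-i}\Big|^2.$$
The function $V_n$ is bounded and subharmonic in $\Omega$, and smooth off the finitely many zeros of the polynomials. Its Riesz measure thus has no atoms, and differentiation gives $\Delta V_n=p^2\sigma_n^2\,dA$.

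We have $J_n=\sum_{i\ge1}e^{-\tau i}e^{V_{n-i}-V_n}$, and $\langle e^{V_{n-i}-V_n}\rangle\ge1$ by the AM–GM inequality. Hence
$$D:=-\partial_\tau\langle V_n\rangle=\langle J_n\rangle-\frac1{e^\tau-1}\ge0.$$
Also, for $\ell\ge0$ we have $V_{n+\ell}-V_n\ge-\tau\ell$ and $\langle V_{n+\ell}-V_n\rangle=0$. Hence
$$\langle|V_{n+\ell}-V_n|\rangle\le2\tau\ell.\tag{5}$$

Put $\mathcal J(t,\tau)=\int\langle V_n\rangle\,d\omega_t$. Since $p\langle u_n\rangle\le\langle V_n\rangle\le U$, all values of $\mathcal J$ lie in the interval $[p\langle u_n(\infty)\rangle,\int U\,d\mu_E]$, whose length is $\mathcal D$. By (3),
$$-\partial_t\mathcal J=\frac{p^2}{2\pi}\int_{g>t}\langle\sigma_n^2\rangle\,dA,\qquad-\partial_\tau\mathcal J=\int D\,d\omega_t.$$
Both derivatives are continuous. For the first, use dominated convergence: the functions $\sigma_n^2(\cdot,\tau)$ are mutually comparable for $\tau$ in a compact set.

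From now on let $\tau=pt/64$ and $m_t=\frac1t\int_t^{2t}\omega_s\,ds$. Integrating along the rays $t\mapsto(\lambda t,pt/64)$, for $1\le\lambda\le2$, gives
$$\int_0^\infty\Big[p\int_{g>t}\langle\sigma_n^2\rangle\,dA+\int D\,dm_t\Big]dt\le\frac{(2\pi+64)\mathcal D}{p}.\tag{6}$$

Let $2t$ be noncritical and let $G$ be small at level $2t$. Put $a=\mu_E(G)$, $R=G\cap\{g>t\}$ and $A_n=\int_R\sigma_n^2\,dA$. By (6), it suffices to prove
$$p\langle A_n\rangle+\int_RD\,dm_t\ge c_1.\tag{7}$$

**Step 2: the flux varies slowly with $n$.** Let $\gamma_s=\Gamma_s\cap G$ for $t\le s<2t$, and $\gamma_{2t}=\partial G$. By Gauss's theorem, $\omega_s(\gamma_s)=a$. Ignore the finitely many levels $s$ that contain a critical point or a zero of one of the polynomials. Put
$$\varphi_n(s)=\frac1{2\pi p}\int_{\gamma_s}\partial_\nu V_n\,|dz|,\qquad\bar\varphi_n=\frac1t\int_t^{2t}\varphi_n(s)\,ds,$$
where $\nu$ is the outward normal. The continuous function $s\mapsto\int_{\gamma_s}V_n\,d\omega_s$ has derivative $p\varphi_n(s)$. So (5) and Gauss's theorem give, respectively,
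$$\langle|\bar\varphi_{n+\ell}-\bar\varphi_n|\rangle\le\frac{4\tau\ell a}{pt}=\frac{\ell a}{16},\qquad|\varphi_n(s)-\bar\varphi_n|\le\frac{pA_n}{2\pi}.\tag{8}$$

**Step 3: the flux is close to $-na$ modulo 1.** Write $\|x\|_{\mathbb Z}=\operatorname{dist}(x,\mathbb Z)$, and let $[k]\in\{0,\dots,N-1\}$ be the residue of $k$. Fix $n$ with $N/4\le n<N$. Then $|[n-j]-n|\le4j$ for all $j\ge0$.

Let $\gamma$ be a component of $\gamma_s$. Put $a_\gamma=\omega_s(\gamma)$, and let $\varphi_\gamma$ be the contribution of $\gamma$ to $\varphi_n(s)$. Traverse $\gamma$ counterclockwise from an arbitrary point $z_0$, continuing harmonic conjugates $v_k$ of $u_k$. Define $\Phi$ along $\gamma$ by $d\Phi=\sum_j\rho_n(j)\,dv_{n-j}$, and consider the unit vector
$$\Psi=\big(\sqrt{\rho_n(j)}\,e^{i(v_{n-j}-\Phi)}\big)_{j\ge0}\in\ell^2.$$
Its squared speed is $p^2/4$ times the $\rho_n$-variance of the tangential derivatives of the $u_{n-j}$, plus the variance of their normal derivatives. Since $p\le2$, the speed is at most $\sigma_n$.

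By the argument principle, one circuit multiplies the $j$-th coordinate of $\Psi$ by $\exp(-2\pi i([n-j]a_\gamma+\varphi_\gamma))$. Since $|e^{2\pi ix}-1|\ge4\|x\|_{\mathbb Z}$, we obtain, with $\rho_n$ evaluated at $z_0$,
$$\sum_j\rho_n(j)\,\big\|[n-j]a_\gamma+\varphi_\gamma\big\|_{\mathbb Z}\le\frac14\int_\gamma\sigma_n\,|dz|.$$
Hence
$$\|na_\gamma+\varphi_\gamma\|_{\mathbb Z}\le\frac14\int_\gamma\sigma_n\,|dz|+4a_\gamma J_n(z_0).$$
Average over $z_0$ with respect to $\omega_s$, sum over $\gamma$, and average over $s$. The coarea formula, Cauchy–Schwarz and (8) give
$$\|na+\bar\varphi_n\|_{\mathbb Z}\le e_n:=\frac{pA_n}{2\pi}+\frac14\Big(\frac{2\pi aA_n}t\Big)^{1/2}+4\int_RJ_n\,dm_t.$$

**Step 4: comparison.** Let $\ell=\lfloor1/(2a)\rfloor$, so that $1/4\le\ell a\le1/2$ and $\ell\le N/4$. For $N/4\le n<3N/4$, Step 3 gives
$$\tfrac14\le\|\ell a\|_{\mathbb Z}\le e_n+e_{n+\ell}+|\bar\varphi_{n+\ell}-\bar\varphi_n|.$$
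There are at least $N/4$ such $n$. Summing and using (8) gives $\frac1{16}\le2\langle e_n\rangle+\frac1{32}$, so $\langle e_n\rangle\ge\frac1{64}$.

Now $\langle J_n\rangle\le D+1/\tau$ and $m_t(R)=a$. Since $a\le2\eta pt$, we also have $4a/\tau\le\frac1{128}$. Therefore
$$\frac1{128}\le p\langle A_n\rangle+\big(p\langle A_n\rangle\big)^{1/2}+4\int_RD\,dm_t,$$
which proves (7). ∎

**Corollary 5.** If $E\subset\mathbb C$ is not regular, then $\mathcal G_p=\infty$ for every $0<p<\infty$.

*Proof.* For $p>2$ we have $W_{2,n}(w^{2/p}\mu_E)\le W_{p,n}(w\mu_E)$, so we may assume $p\le2$.

Take $x\in E$ with $g(x)=4b>0$. The open set $\{g<3b\}$ is thin at $x$, and $E\setminus\{g<3b\}$ is polar by Frostman's theorem. So $E\cup\{g<3b\}$ is thin at $x$. It therefore misses arbitrarily small circles centred at $x$ [R, §5.4].

The measure $\mu_E$ has no atoms and $x$ lies in its support. Given $M$, we can thus choose $M$ disjoint annuli $R_j$, bounded by such circles, with $0<\mu_E(R_j)<\min(1/2,\eta pb)$. Fix $N$ with $2/N<\min_j\mu_E(R_j)$, and fix the normalized extremal polynomials.

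The closed $\delta$-neighbourhood of $E$ is regular. As $\delta\downarrow0$, its capacity and equilibrium measure converge to those of $E$, and its Green function $g_\delta$ converges to $g$ locally uniformly off $E$. So for small $\delta$ and $b\le s\le2b$, the $M$ sets $R_j\cap\{g_\delta<s\}$ are small at level $s$ for $g_\delta$.

Apply Proposition 4 to $g_\delta$ with our fixed polynomials, and let $\delta\downarrow0$. Since $\log\langle|P_n|^p\rangle$ is continuous, we get $Mb\le C\mathcal D/p$. As $M$ is arbitrary, (4) gives $\mathcal G_p=\infty$. ∎

This completes the proofs of B(2) and B(3). It remains to prove B(1) for regular $E$.

## 5. Components of large mass on the real line

Let $E\subset\mathbb R$ be regular, let $0<p\le2$, and let the $P_n$ be real. For $z\notin\mathbb R$ put $\xi(z)=\int|\arg(z-x)|\,d\mu_E(x)$.

We use the standard comb representation [EY]. The map $z\mapsto(\xi(z),g(z))$ sends each open half-plane bijectively onto $(0,\pi)\times(0,\infty)$ minus the slits $\{\xi_c\}\times(0,g(c)]$. Here $c$ runs over the critical points and $\xi_c=\pi\mu_E([c,\infty))$. The function $\xi$ carries each $\omega_y$ to $d\xi/\pi$.

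Put $\Xi_s=\{0,\pi\}\cup\{\xi_c:g(c)\ge s\}$, and let $\mathcal C_s$ be the set of components of $\{g<s\}$. The components $G\in\mathcal C_s$ correspond to the intervals of $[0,\pi]\setminus\Xi_s$, whose lengths are $\pi\mu_E(G)$.

**Proposition 6.** If $0<\varepsilon<1/2$ and $N\ge4\pi/\varepsilon$, then
$$\mathcal T:=\int_{2\varepsilon}^1\sum_{G\in\mathcal C_{2y}}\min\Big(1,\frac{\mu_E(G)}y\Big)dy\le C\Big(1+\frac{\mathcal D}{p^2}\Big).$$

*Proof.* Let $Z_t$ be planar Brownian motion with initial law $\omega_1$, stopped at the time $\zeta$ when it hits $\Gamma_\varepsilon$. Then $Z_\zeta$ has law $\omega_\varepsilon$, and almost surely $Z$ avoids the zeros of the $P_n$. Put
$$y_t=g(Z_t),\qquad\theta_t=\operatorname{Im}\int_0^t2\partial g(Z)\,dZ.$$
In the clock $d[y]=|\nabla g(Z)|^2dt$, the pair $(\theta,y)$ is a planar Brownian motion. Between visits of $Z$ to $\mathbb R$ we have $d\theta=\pm d\xi(Z)$, with a fixed sign.

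Write $d(x)=\operatorname{dist}(x,\pi\mathbb Z)$. Let $T_0$ be the first time that $Z\in\mathbb R$, and put
$$T_i=\inf\{t>T_{i-1}:\ Z_t\in\mathbb R,\ d(\theta_t-\theta_{T_{i-1}})\ge y_t\}.$$
All these times are capped at $\zeta$. Let $M=\#\{i\ge1:T_i<\zeta\}$. We shall prove
$$\mathcal T\le C(1+\mathbb EM),\qquad\mathbb EM\le C\mathcal D/p^2.\tag{9}$$

**Step 1: the first inequality in (9).** Let $\mathcal S$ be the closure of
$$\{z\notin\mathbb R:\ 2\varepsilon\le g(z)\le1,\ \operatorname{dist}(\xi(z),\Xi_{2g(z)})\le g(z)\}.$$
Taking the closure adds only real points. Put $L=\int_0^\zeta1_{\mathcal S}(Z)\,y^{-2}\,d[y]$. We have $\pi\omega_y(\mathcal S)\ge\sum_{G\in\mathcal C_{2y}}\min(y,\pi\mu_E(G))$. So the occupation formula gives
$$\mathbb EL=\int_{2\varepsilon}^1\frac{2(y-\varepsilon)}{y^2}\,\omega_y(\mathcal S)\,dy\ge\mathcal T/\pi.$$
We show that, given the past at $T_i<\zeta$, the interval $[T_i,T_{i+1}]$ contributes at most $C$ to $L$ in expectation. Put $\lambda=(\theta-\theta_{T_i})+\sqrt{-1}\,y$.

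First consider the times with $d(\operatorname{Re}\lambda)\le4y$ and $y\le1$. At these times $|\sin2\lambda|\le Cy$. The process $\arg\tan\lambda\in(0,\pi)$ is a bounded martingale with quadratic variation $\int4|\sin2\lambda|^{-2}d[y]$. So these times contribute at most $C$ in expectation.

Cover the remaining times by successive trials. A trial starts when $Z\in\mathcal S$ and $d(\operatorname{Re}\lambda)\ge4y$, say at $(\theta^*,y^*)$. It ends when $(\theta,y)$ leaves the box
$$|\theta-\theta^*|<2y^*,\qquad y^*/2<y<2y^*.$$
Each trial contributes at most $C$ in expectation. Inside the box $d(\operatorname{Re}\lambda)\ge y$, so a visit to $\mathbb R$ during a trial means that $T_{i+1}$ has occurred.

If a trial starts off $\mathbb R$, then a wall of the comb, or a slit of height at least $2y^*$, lies within horizontal distance $y^*$. If the process leaves the box through the vertical side in that direction, $Z$ must have visited $\mathbb R$. This has probability at least $c_2$. The expected number of trials begun before $T_{i+1}$ is thus at most $1/c_2$.

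The same trials, without the condition on $\lambda$, handle $[0,T_0]$. Hence $\mathbb EL\le C(2+\mathbb EM)$.

**Step 2: a martingale of probability vectors.** Let $f_n=2\partial u_n(Z_t)$ for $0\le n<N$. Solve
$$d\rho_n=p\,\rho_n\operatorname{Re}(\tilde f_n\,dZ),\qquad\tilde f_n=f_n-\sum_k\rho_kf_k,\qquad\rho_n(0)=1/N.$$
Equations of this type are familiar from nonlinear filtering and from Eldan's stochastic localization [E]. The $f_n$ are continuous on $[0,\zeta]$, and the equation preserves positivity and $\sum\rho_n=1$. So the solution exists up to $\zeta$ and is a bounded martingale.

Put $H(\rho)=\sum\rho_n\log(N\rho_n)$ and $dQ=\sum\rho_n|\tilde f_n|^2\,dt$, with $Q_0=0$. By Itô's formula, $H(\rho)$ has drift $\frac{p^2}2dQ$, and $\sum\rho_nu_n(Z)$ has drift $p\,dQ$. Hence
$$Y=p\sum\rho_nu_n(Z)-H(\rho)$$
has drift $\frac{p^2}2dQ$. Jensen's inequality gives $Y\le U(Z)$, and $U$ is bounded. Moreover $\mathbb EY_0\ge p\langle u_n(\infty)\rangle$ and $\mathbb EU(Z_\zeta)\le\int U\,d\mu_E$. Localizing and passing to the limit, we obtain
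$$\mathbb EH(\rho(\zeta))=\frac{p^2}2\,\mathbb EQ_\zeta\le\mathcal D.\tag{10}$$

For $i\ge1$ with $T_i<\zeta$, put $d_i=d(\theta_{T_i}-\theta_{T_{i-1}})\in[\varepsilon,\pi/2]$. Write $\hat\rho(x)=\sum\rho_ne^{\sqrt{-1}\,nx}$. Call $i$ *coherent* if $|\hat\rho(2d_i)|>3/4$ at time $T_i$, and *incoherent* otherwise.

**Step 3: incoherent indices.** On $[T_{i-1},T_i]$ put
$$\alpha_n(t)=\int_{T_{i-1}}^t\operatorname{Im}(\tilde f_n\,dZ),\qquad X=\sum_n\rho_n\cos2\alpha_n.$$
The processes $\rho_n$ and $\alpha_n$ have zero covariation, so the drift of $X$ is at least $-2\,dQ$. Since $X\le1$ and $X$ starts at $1$,
$$\mathbb E\big[(1-X_{T_i});\ T_i<\zeta\big]\le2\,\mathbb E[Q_{T_i}-Q_{T_{i-1}}].$$

We have $\operatorname{Im}(f_n\,dZ)=d\arg P_n(Z)-n\,d\theta$. If $T_i<\zeta$, then $P_n(Z)$ is real at both $T_{i-1}$ and $T_i$. Hence
$$2\alpha_n(T_i)\equiv-2n(\theta_{T_i}-\theta_{T_{i-1}})+\beta\pmod{2\pi},$$
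with $\beta$ independent of $n$. It follows that $X_{T_i}\le|\hat\rho(2d_i)|$. Summing over $i$ and using (10), the expected number of incoherent indices is at most $8\,\mathbb EQ_\zeta\le16\mathcal D/p^2$.

**Step 4: coherent indices.** Let $2^r\le N<2^{r+1}$. Repeated halving of $\{0,\dots,N-1\}$ gives nested partitions into intervals, indexed by $0\le j\le r$. The intervals of the $j$-th partition have between $2^j$ and $2^{j+1}$ elements. Let $\Pi_j$ be the operator that averages over these intervals, and let $\Pi_j$ be the identity for $j<0$. For $0<x\le\pi$,
$$|\hat\rho(x)-\widehat{\Pi_j\rho}(x)|\le2^{j+1}x,\qquad|\widehat{\Pi_j\rho}(x)|\le\frac\pi{2^jx}.$$

Say that $i$ has *scale* $k\ge0$ if $\pi2^{-k-1}<2d_i\le\pi2^{-k}$. Then $k+3\le r$, because $N\ge4\pi/\varepsilon$. Use the first inequality above with $j=k-5$ and the second with $j=k+3$. At a coherent index of scale $k$, they give
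$$\|\Pi_{k-5}\rho-\Pi_{k+3}\rho\|_{\ell^1}\ge1/4.$$
The square of this norm is a submartingale. By Doob's and Pinsker's inequalities, the probability $q_k$ that some coherent index has scale $k$ satisfies
$$q_k\le32\,\mathbb E\big[H(\Pi_{k-5}\rho(\zeta))-H(\Pi_{k+3}\rho(\zeta))\big].$$
The sum over $k$ telescopes in each residue class modulo $8$. Hence $\sum q_k\le256\mathcal D$ by (10).

At an index $i$ of scale $k$ we have $y_{T_i}\le d_i\le\pi2^{-k-1}$. By Brownian scaling, with conditional probability at least $c_3$ the process is then stopped before $\theta$ has moved by $\pi2^{-k-3}$. In that event no later index has scale $k$. So the expected number of coherent indices is at most $\sum q_k/c_3\le C\mathcal D$.

Steps 3 and 4 prove the second inequality in (9). ∎

## 6. Proof of Theorem B(1)

By Lemma 1 and Corollary 5, we may assume that $\mu=w\mu_E$ with $E\subset\mathbb R$ regular. Take the normalized extremal polynomials. The comb description gives
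$$\mathrm{PW}=\int_0^\infty(\#\mathcal C_s-1)\,ds.$$

Fix $\varepsilon\in(0,1/2)$. For large $N$, every component at a level $s\ge4\varepsilon$ has mass at least $2/N$. At most one component has mass greater than $1/2$. Each of the others is either small at level $s$ or has mass greater than $\eta ps$.

Let $\mathcal L(s)$ be the number of components of mass greater than $\eta ps$. Then
$$\mathcal L(s)\le\frac1{\eta p}\sum_{G\in\mathcal C_s}\min\Big(1,\frac{2\mu_E(G)}s\Big),$$
so Proposition 6 gives $\int_{4\varepsilon}^2\mathcal L\,ds\le Cp^{-1}(1+\mathcal D/p^2)$. For $s\ge2$ we have $\mathcal L(s)\le1/(\eta p)$, and $\mathcal L(s)=0$ once $s\ge1/(\eta p)$. Hence $\int_2^\infty\mathcal L\,ds\le Cp^{-2}$.

Adding the bound of Proposition 4, we obtain for all large $N$
$$\int_{4\varepsilon}^\infty(\#\mathcal C_s-1)\,ds\le\frac C{p^2}\Big(1+\frac{\mathcal D}p\Big).$$
Take the lower limit as $N\to\infty$, apply (4), and let $\varepsilon\downarrow0$. This yields
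$$\mathrm{PW}\le\frac C{p^2}\Big(1+\log\frac{\mathcal G_p}{S_p}\Big),$$
which is B(1). ∎
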